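\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\db}{\overline\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\parskip=6pt

\title{\bf Holomorphic Connections over Simply Connected Varieties and Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

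\begin{abstract}
Lempert and Szab\'o conjectured that over a simply connected compact K\"ahler manifold a Banach bundle with a holomorphic connection must be trivial. We disprove this, with Hilbert bundles over projective manifolds of any dimension $\ge2$. Indeed, every projective manifold of dimension $\ge 2$ has a branched cover with the same fundamental group, over which each vector bundle embeds in a Hilbert bundle with a holomorphic connection. On such a cover, holonomy determines which real analytic embedded loops bound holomorphic discs.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $E\to M$ be a holomorphic vector bundle whose fibers are Banach spaces, and suppose $E$ has a holomorphic connection. Parallel transport attaches an automorphism of $E_p$ to each $C^1$ loop based at $p\in M$. Its matrix coefficients are holomorphic functions on the based loop space, and they do not depend on how the loop is parametrized.

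Lempert and Szab\'o [LS] showed that if $M$ is projective and rationally connected, then all holomorphic functions on this loop space are constant. They deduced that $E$ and its connection are trivial. They also conjectured that rational curves are not the true reason for this triviality, and that it suffices for $M$ to be compact, K\"ahler, and simply connected.

We show that the conjecture is false, already for Hilbert bundles over projective surfaces. In our examples holomorphic connections are in fact plentiful: every vector bundle of finite rank, for instance an ample line bundle, is a subbundle of a Hilbert bundle that has one. Manifolds with this property occur among the branched covers of any projective manifold of dimension $\ge2$, with no change in the fundamental group.

We then turn to loop spaces. A loop that bounds a holomorphic disc has trivial holonomy for all holomorphic connections. On a rationally connected manifold every other loop does, too. On our manifolds, no other real analytic embedded loop does.

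The bundles we construct have infinite rank, and this is essential to the method. The finite rank case of the conjecture is not decided here.

\section{Background and results}

\noindent
{\bf 1.1.\ Banach bundles}.
A holomorphic Banach bundle over a finite dimensional complex manifold is given by holomorphic transition functions with values in the group of invertible operators on a Banach space $U$. It is a Hilbert bundle if $U$ is a separable Hilbert space. A holomorphic connection is locally of the form $d+\Phi$, where $\Phi$ is a holomorphic $1$--form with values in the bounded operators on $U$. We use the same letter for a bundle and for its sheaf of holomorphic sections.

The following standard facts will be used freely. Dolbeault's theorem holds for Banach bundles, so their cohomology vanishes above the dimension of the base. A locally bounded Banach valued function is holomorphic if its compositions with a norming family of functionals are. If a bundle homomorphism has a bounded right inverse in each fiber, then it has local holomorphic right inverses, and its kernel is a bundle. Finally, let $I$ be an ideal of finite codimension in a local ring $\cO_p$. A Banach valued germ $h$ is $\equiv0\bmod I$ if $h=\sum t_jh_j$ with $t_j\in I$. By Taylor's formula, this amounts to finitely many linear equations on the Taylor coefficients of $h$.

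\medskip\noindent
{\bf 1.2.\ Holomorphic connections}.
By [LS, Corollary 1.6], a Banach bundle with a holomorphic connection over a rationally connected projective manifold is trivial. The following is proposed in [LS] directly after that corollary.

\begin{conj}[Lempert--Szab\'o]
If a holomorphic Banach bundle over a simply connected compact K\"ahler manifold has a holomorphic connection, then the bundle and the connection are trivial.
\end{conj}

This is the simply connected case, extended to Banach bundles, of Atiyah's question [At] whether a bundle with a holomorphic connection also has a flat one. In finite rank, Atiyah's question has a positive answer under certain nonnegativity assumptions on the tangent bundle (Biswas [Bi]), and over K\"ahler Calabi--Yau manifolds (Biswas--Dumitrescu [BD]). Murakami [Mu] gave a negative answer for principal bundles whose group is a compact torus. Over any manifold, Kapranov's noncommutative differential operators [K] form a sheaf of infinite rank with a nonflat connection, but that sheaf is not a Banach bundle. We know of no earlier counterexample to the conjecture.

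\begin{thm}\label{main}
Let $N$ be a complex projective manifold of dimension $\ge2$. There are a complex projective manifold $M$ and a finite surjective holomorphic map $M\to N$, inducing an isomorphism of fundamental groups, with the following property. Every holomorphic vector bundle of finite rank over $M$ is a subbundle of a holomorphic Hilbert bundle that has a holomorphic connection.
\end{thm}

\begin{corr}\label{cor}
In every dimension $n\ge2$ there is a simply connected complex projective manifold that carries a holomorphically nontrivial Hilbert bundle with a holomorphic connection. This bundle has no flat holomorphic connection.
\end{corr}

Indeed, take $N=\bP^n$ and embed an ample line bundle. An ample line bundle has no nonzero homomorphism to $\cO_M$, so it cannot be a subbundle of a trivial bundle; and flat bundles over $M$ are trivial. The bound $n\ge2$ is sharp, since over a curve all holomorphic connections are flat.

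\medskip\noindent
{\bf 1.3.\ Holomorphic functions on loop spaces}.
Holonomy depends holomorphically on the loop, see the proof of [LS, Theorem 4.2]. Hence the based loop spaces of the manifolds in Corollary \ref{cor}, which are connected, carry nonconstant holomorphic functions invariant under reparametrization. The next theorem shows how many such functions there are. We say that a loop bounds a holomorphic disc if, up to parametrization and orientation, it is the restriction to the unit circle of a map holomorphic near the closed unit disc.

\begin{thm}\label{discs}
Let $M$ be as in Theorem \ref{main}. A real analytic embedding $x\colon S^1\to M$ bounds a holomorphic disc if and only if every holomorphic connection on every Hilbert bundle over $M$ has trivial holonomy along $x$.
\end{thm}

\medskip\noindent
{\bf 1.4.\ The method}.
We start from a compact quotient $Z$ of the ball in $\bC^2$ and a finite group $G$ such that $Z/G$ is simply connected. There are many $G$--equivariant flat bundles on $Z$, but the nontrivial ones do not descend to $Z/G$, because stabilizers act nontrivially on their fibers. In Section 3 we construct a $G$--equivariant branched cover $X\to Z$ such that $\pi_1(X/G)$ is still finite, while the ramification and the fixed points are sparse in the metric of the ball. Sparseness, together with the estimates of Section 2, allows us to interpolate and divide with bounds. In Section 4 this yields a surjection $\psi\colon F\to V$ of flat Banach bundles whose kernel does descend, and a solution $\Phi$ of the equation $\psi\Phi=d\psi$. The connection $d+\Phi$ then preserves the kernel.

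Several ingredients are borrowed. The surface $Z$ is Hirzebruch's [Hi]. Weighted integral formulas like those of Section 2 are classical, see [BA], and line bundles of very small curvature on a universal cover were exploited by Gromov [G]. Division by the Koszul complex is H\"ormander's method [H\"o]. The computation of $\pi_1(Z/G)$ uses a well known fibration argument, cf.\ [N, RU]. Roulleau and Urz\'ua [RU] showed that simply connected surfaces can resemble ball quotients in another sense, that of Chern numbers. Theorem \ref{discs} is reduced to Wermer's theorem [W] by means of Chen's iterated integrals [C]; the link between iterated integrals and polynomial hulls in $\bC^n$ appears in Brudnyi's work [Br].

\section{Cohomology with Bounds on the Ball}

We realize the ball as
$$
\bB=\{(z,w)\in\bC^2\colon \rho=\Im w-|z|^2>0\},
$$
with the invariant metric $-i\partial\db\log\rho$. The function $\log\rho$ is Lipschitz, so $\rho$ varies by a bounded factor on any ball of fixed radius.

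Let $Z=\bB/\Pi$ be compact, with $\Pi$ acting freely, and let $U$ be a Banach space. For real $s$ define a sheaf $\cU_s$ on $Z$ as follows. Its sections over $O\subset Z$ are the holomorphic $U$ valued functions on the preimage of $O$ that are $O(\rho^{-s})$ over each compact subset of $O$. This is a Banach bundle with fiber $\ell^\infty(\Pi;U)$.

Suppose the Chern class of a line bundle $D\to Z$ is a real multiple of $c_1(K_Z)$. By the $\partial\db$--lemma $D$ has a metric for which its pullback to $\bB$ has a holomorphic frame of length $\rho^\epsilon$. We call $\epsilon$ the {\it weight} of $D$; it is proportional to $c_1(D)$, and positive when $D$ is ample. The frame gives an isomorphism
\begin{equation}\label{weight}
\cU_s\otimes D\approx\cU_{s+\epsilon}.
\end{equation}

\begin{lemma}\label{ball}
Let $q\ge1$.

\noindent (a)\ $H^q(Z,\cU_s)=0$ if $s>0$.

\noindent (b)\ $H^q(Z,\cU_s\otimes\Omega^1_Z)=0$ if $s>-1/2$.
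\end{lemma}

\begin{proof}
(a) Put $t=\Re w$ and $\zeta=t+i\rho=w-i|z|^2$. The forms $d\bar z$ and $\vartheta=d\bar w+2iz\,d\bar z$ are $\db$--closed and orthogonal, and their lengths are constant multiples of $\rho^{1/2}$ and $\rho$. In the coordinates $(z,\zeta)$ the dual vector fields are $\Xi=\partial_{\bar z}-iz\partial_t$ and $\partial_{\bar\zeta}$.

Let $C_s$ consist of the smooth $u\colon\bB\to U$ that are $O(\rho^{-s})$ together with their iterated derivatives along
\begin{equation}\label{frame}
\rho^{1/2}\Xi,\qquad \rho^{1/2}\overline\Xi,\qquad \rho\partial_t,\qquad\rho\partial_\rho .
\end{equation}
This frame is invariant under a transitive group of isometries, so $C_s$ is the space of smooth sections of $\cU_s$.

For $b\in C_{s+1}$ set
$$
Tb(z,\zeta)=\frac1\pi\int_{\Im\omega>0}\frac{b(z,\omega)\,\kappa(\zeta,\omega)}{\zeta-\omega}\,dA(\omega),\qquad
\kappa(\zeta,\omega)=\exp\Bigl(1-\sqrt{\frac{\zeta-\bar\omega}{\omega-\bar\omega}}\,\Bigr),
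$$
where $dA$ is area measure. The radicand has positive real part, and we take the principal root. Substituting $\omega=t+\rho\lambda$ gives
$$
Tb(z,\zeta)=\frac\rho\pi\int_{\Im\lambda>0}b(z,t+\rho\lambda)\,\frac{\kappa(i,\lambda)}{i-\lambda}\,dA(\lambda).
$$
Each derivative \eqref{frame} taken under the integral costs a factor $O\bigl((1+|\lambda|)/\Im\lambda\bigr)$, while $\kappa(i,\lambda)$ decays faster than any power of this quantity. Hence each derivative of $Tb$ is at most a constant times
$$
\rho^{-s}\int(1+|\lambda|)^{-s-1}|i-\lambda|^{-1}dA(\lambda),
$$
and the integral converges since $s>0$. Thus $Tb\in C_s$. As $\kappa$ is holomorphic in $\zeta$ and $\kappa(\omega,\omega)=1$, we have $\partial_{\bar\zeta}Tb=b$.

A smooth $\cU_s$ valued $(0,2)$--form is $c\,\vartheta\wedge d\bar z$ with $c\in C_{s+3/2}$. It equals $\db(Tc\,d\bar z)$, and $Tc\in C_{s+1/2}$. This settles $q=2$.

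A closed $(0,1)$--form is $a\,d\bar z+b\,\vartheta$, with $a\in C_{s+1/2}$ and $b\in C_{s+1}$. After subtracting $\db Tb$ we can assume $b=0$, and then $a$ is holomorphic in $w$. In the coordinates $(z,w)$ put
$$
u(z,w)=\frac1\pi\int_\bC\frac{a\bigl(\xi,\,w+2i\bar\xi(\xi-z)\bigr)}{z-\xi}\,dA(\xi).
$$
At the point where $a$ is evaluated, $\rho$ takes the value $\rho(z,w)+|\xi-z|^2$. Therefore
$$
\|u\|\le C\int_0^\infty(\rho+r^2)^{-s-1/2}dr=C'\rho^{-s}.
$$
The numerator of the integrand is holomorphic in $(z,w)$, and equals $a(z,w)$ when $\xi=z$. So $\db u=a\,d\bar z$ in the sense of distributions. Interior elliptic estimates on balls of fixed radius give $u\in C_s$, which settles $q=1$.

(b) The maps $a\mapsto a\,dz$ and $a\,dz+b\,dw\mapsto b$ form an exact sequence
$$
0\to\cU_{s+1/2}\to\cU_s\otimes\Omega^1_Z\to\cU_{s+1}\to0.
$$
For surjectivity, on a small ball with center $(z_0,w_0)$ lift $b$ to $b\,(dw-2i\bar z_0dz)$. Now (a) applies.
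\end{proof}

What matters for us is that (b) holds for slightly negative $s$.

\section{A Branched Cover of a Ball Quotient}

In this section we construct the cover $X\to Z$. Its two main properties are Lemma \ref{pi} and Proposition \ref{vanish}.

\begin{lemma}\label{hirz}
There are a smooth compact quotient $Z$ of $\bB$, a finite abelian group $G$ of automorphisms of $Z$, an abelian variety $A$ on which $G$ acts by affine maps, an equivariant morphism $\alpha\colon Z\to A$, and a very ample line bundle $\Theta\to A$ such that

\noindent (a)\ $\alpha^*\Theta$ has a weight $\epsilon_0>0$; in particular, $\alpha$ is finite;

\noindent (b)\ the set $Z_0$ of those $z$ for which $\alpha(z)$ has nontrivial stabilizer is finite, and stabilizers of points of $Z$ have order $1$ or $5$;

\noindent (c)\ $Z/G$ is simply connected, and $H^1(A,\bQ)^G=0$.
\end{lemma}

\begin{proof}
Let $\Delta=\overline M_{0,5}$ be the quintic del Pezzo surface. It contains ten lines $\ell_{ij}$, $1\le i<j\le5$, and two of them meet when their index pairs are disjoint. Forgetting the $i$'th point defines a conic bundle $\phi_i\colon\Delta\to\overline M_{0,4}=\bP^1$. The four lines that involve $i$ are sections, and the other six form the three singular fibers. The group $G_0=H_1(M_{0,5},\bZ/5)$ is generated by the meridians $e_{ij}=e_{ji}$ of the lines, with relations $\sum_{j\neq i}e_{ij}=0$. The corresponding $G_0$--cover $Z\to\Delta$ is smooth, has order $5$ along each line, and is a ball quotient; see [Hi] and [BC].

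Each $\phi_i$ lifts to an equivariant map $Z\to C$, where $C\to\bP^1$ is the $(\bZ/5)^2$--cover branched at the three singular values. Let $A$ be the fifth power of the Jacobian of $C$, and $\alpha$ the composition $Z\to C^5\subset A$. Let $\Theta$ be three times the product principal polarization.

(a) The sum of the five conic classes and the sum of the ten lines both equal $-2K_\Delta$. Hence $c_1(\alpha^*\Theta)$ is a positive multiple of the pullback of $-K_\Delta$. So is $K_Z$, which is the pullback of $K_\Delta+\frac45\sum\ell_{ij}=-\frac35K_\Delta$.

(b) Define $\chi\colon G_0\to\bZ/5$ by $\chi(e_{ij})=(i-j)^2=\pm1$. This respects the relations. Put $G=\ker\chi$. Suppose $h\in G$ fixes $\alpha(z)$, and $z$ does not lie over a point where two lines meet. Say its image is on no line except possibly $\ell_{12}$. Then $\phi_1$ and $\phi_2$ take nonsingular values there, so $h$ acts trivially on the first two factors of $C^5$. Now $(\phi_1,\phi_2)$ identifies $M_{0,5}$ with the complement of the diagonal in $M_{0,4}\times M_{0,4}$, and the diagonal corresponds to $\ell_{12}$. It follows that $h$ is a multiple of $e_{12}$, and so is trivial. Thus $Z_0$ is finite. Over $\ell_{ij}\cap\ell_{kl}$ the stabilizer in $G$ is $G\cap\langle e_{ij},e_{kl}\rangle$, of order $5$.

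(c) The normal surface $Z/G$ is a cyclic cover of $\Delta$, totally ramified over every line. Over the nonsingular values of $\phi_5$ it is a fiber bundle with connected fibers, and with a section lying over $\ell_{15}$. Hence $\pi_1(Z/G)$ is generated by loops in the section and loops in one fiber. The former are trivial, because the section closes up to a sphere. A singular fiber is homeomorphic to two spheres with a common point, and is a deformation retract of a neighborhood that contains the nearby fibers. So the latter loops are trivial as well. Finally, $H^1(A,\bQ)$ is a sum of five copies of $H^1(C,\bQ)$, each of which embeds equivariantly in $H^1(Z,\bQ)$; and $H^1(Z,\bQ)^G=H^1(Z/G,\bQ)=0$.
\end{proof}

We shall use the following general position statement twice.

\begin{lemma}\label{cut}
Let $P\to P'$ be a morphism of quasiprojective algebraic sets with fibers of dimension $\le e$, where $e\ge1$. Consider a finite dimensional space of sections of a line bundle on $P$, such that vanishing on any given curve imposes more than $\dim P'$ linear conditions. Then the zero set of a general section meets all fibers in dimension $\le e-1$.
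\end{lemma}

\begin{proof}
For a given fiber, the sections that vanish on one of its $e$ dimensional components form finitely many subspaces of codimension $>\dim P'$. The union over all fibers therefore has positive codimension.
\end{proof}

Write $A=W/\Lambda$ and $g=\dim A$. Let $h_*$ denote the linear part of the action of $h\in G$ on $A$; this makes $W$ a $G$--module. We let $G$ act on $A\times A$ by $h(u,a)=(hu,h_*a)$, and on $Z\times A$ by $h(z,a)=(hz,h_*a)$. For $m=1,2,\ldots$ the maps
$$
\iota_m\colon Z\times A\to A\times A,\qquad \iota_m(z,a)=(\alpha(z)-ma,\,a)
$$
are finite and equivariant. If $h$ fixes $\iota_m(z,a)$, then it fixes $\alpha(z)$.

Fix a very ample line bundle $L\to A\times A$ that is pulled back from $(A\times A)/G$. By taking a power we arrange that $L\otimes(\Theta\boxtimes\Theta)^{-1}$ is ample, and that sections of $L$ have arbitrary $1$--jets on any set of at most $(g+1)|G|$ points. All pullbacks of $L$ will also be denoted $L$.

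\begin{lemma}\label{section}
There is a $G$--invariant section $\sigma$ of $L\otimes W$ such that

\noindent (a)\ its zero scheme $S$ is finite over $A$ under the projection $(u,a)\mapsto a$;

\noindent (b)\ for each $m$ the section $\sigma\circ\iota_m$ vanishes transversally, and at its zeros in $Z_0\times A$ its derivative along $A$ is invertible.
\end{lemma}

\begin{proof}
By averaging, invariant sections have arbitrary equivariant $1$--jets along any $g+1$ orbits. For a subgroup $K\subset G$ put $g_K=\dim W^K$.

(a) Since $W$ is a sum of characters, $\sigma$ consists of $g$ semi-invariant sections of $L$, which can be chosen independently. Let $P_K$ be the set of points of $A\times A$ with stabilizer $K$. Its fibers over $A$ have dimension $\le g_K$. Exactly $g_K$ of the characters are trivial on $K$, and the corresponding sections take arbitrary values at $g+1$ points of $P_K$ in distinct orbits. Choose the $g$ sections one after the other by Lemma \ref{cut}, for all $K$ at once. The result satisfies (a). As (a) is a Zariski open condition, it holds for general $\sigma$.

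(b) Fix $m$. Points of $\iota_m((Z\setminus Z_0)\times A)$ have trivial stabilizer, so invariant sections span $L\otimes W$ there. By Sard's theorem almost every $\sigma\circ\iota_m$ is transversal on $(Z\setminus Z_0)\times A$. Next let $z\in Z_0$. Those $a$ for which $\iota_m(z,a)$ has stabilizer $K$ form a set of dimension $\le g_K$. At such a point the $1$--jet of $\sigma\circ\iota_m(z,\cdot)$ is an arbitrary element of $W^K\times\operatorname{End}_KW$. Jets with zero value and singular derivative have codimension $g_K+1$, so a general $\sigma$ has none. Since there are countably many $m$, almost every $\sigma$ will do.
\end{proof}

Fix $\sigma$; note that $L$ and $S$ do not depend on $m$. Let
$$
X=X_m=\iota_m^{-1}(S)\subset Z\times A,
$$
and let $f\colon X\to Z$ be the projection. Then $X$ is a smooth $G$--invariant surface, and $f$ is \'etale over $Z_0$. In particular, the points of $X$ with nontrivial stabilizer are isolated, and their stabilizers have order $5$.

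Let $\Gamma\subset\operatorname{Aut}\bB$ be the group of all lifts of elements of $G$.

\begin{lemma}\label{pi}
$X$ is connected, $G$ does not act freely on it, and $\pi_1(X/G)$ is finite.
\end{lemma}

\begin{proof}
$X$ is the transversal intersection of $g$ divisors of the ample bundle $L\to Z\times A$. After a general linear change of the equations all partial intersections are smooth, by Bertini's theorem. The Lefschetz theorem now shows that $X$ is connected and $\pi_1(X)=\pi_1(Z\times A)$. So the preimage $\widetilde X\subset\bB\times W$ of $X$ is simply connected, and $X/G=\widetilde X/(\Lambda\rtimes\Gamma)$.

If a discrete group acts properly on a simply connected manifold, the fundamental group of the quotient is that group modulo the subgroup generated by the elements with a fixed point [Ar]. Since $\bB/\Gamma=Z/G$ is simply connected, $\Gamma$ is generated by elements $\gamma$ that fix some $y\in\bB$. Let $h\in G$ and $z\in Z$ be the images of such $\gamma$ and $y$. On the abelian subvariety of $A$ with tangent space $W^h$, the section $\sigma\circ\iota_m(z,\cdot)$ takes values in $L\otimes W^h$. The rank of this bundle equals the dimension of the subvariety and $L$ is ample, so the section has a zero there. Hence $\gamma$ fixes a point $(y,a)\in\widetilde X$, with $a\in W^h$.

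It follows that $\pi_1(X/G)$ is a quotient of $\Lambda\rtimes\Gamma$ modulo the normal closure of $\Gamma$, that is, of the coinvariants $\Lambda_G$. These are finite by Lemma \ref{hirz}(c).
\end{proof}

Next we show that for large $m$ the bundle $L$ is negligible in the metric of the ball. Let $Z'$ be a component of $\{(z,b)\in Z\times A\colon\alpha(z)=mb\}$, a finite \'etale cover of $Z$. On $Z'$ the bundle $b^*\Theta$ has weight $\epsilon_0/m^2$. Thus
$$
R=b^*\Theta^m\qquad\text{has weight}\qquad\delta=\epsilon_0/m .
$$
Put $X'=X\times_ZZ'$, and denote its projection to $Z'$ also by $f$. The pullbacks to $X'$ of $R$, of $\Omega^1_{Z'}$, and of the Banach bundle $\cU_0\to Z'$ will be denoted $R$, $\Omega$, and $\cU$.

\begin{prop}\label{vanish}
Given $n_0$, the following hold for all large $m$. The map $f$ is finite, and for $|i|,|j|\le n_0$, $q\ge1$, and any Banach space $U$,

\noindent (a)\ $R\otimes L^j$ is spanned by its sections over $X'$;

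\noindent (b)\ $H^q(X',\cU\otimes R\otimes L^j)=0$;

\noindent (c)\ $H^q(X',\cU\otimes R^i\otimes L^j\otimes\Omega)=0$.
\end{prop}

\begin{proof}
We begin with a remark. Let $D$ be a very ample line bundle on an abelian variety of dimension $n$, and $\cG$ a coherent sheaf such that $\cG\otimes D^k$ has no higher cohomology for $k\ge k_0$. Then there is a resolution
\begin{equation}\label{res}
\cdots\to\cP_1\to\cP_0\to\cG\to0,\qquad \cP_l\text{ a sum of copies of }D^{-k_0-n-l(n+1)}.
\end{equation}
Indeed, $\cG$ is $(k_0+n)$--regular. By Mumford's theorem [La, 1.8.5] the evaluation map $\cP_0=H^0(\cG\otimes D^{k_0+n})\otimes D^{-k_0-n}\to\cG$ is onto, and is onto on global sections after twisting by $D^k$, $k\ge k_0+n$. Positive powers of $D$ have no higher cohomology. So the kernel satisfies our assumption with $k_0+n+1$ in place of $k_0$, and we can iterate.

Fix $j$. By Lemma \ref{section}(a), $a^*\Theta$ is ample on $S$. Fujita's vanishing theorem [La, 1.4.35] gives $k_1>0$ such that $\cG=(L^j\otimes a^*\Theta^{k_1})|S$ satisfies the assumption of the remark on $A\times A$, with $D=L$ and $k_0=-(2g+1)^2$. Hence $\cG$ has a resolution in which $\cP_0,\ldots,\cP_{2g}$ are sums of {\it positive} powers of $L$. The number $k_1$ does not depend on $m$.

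Consider the isogeny $\nu(b,a)=(m(b-a),a)$ of $A\times A$, and $S'=\nu^{-1}(S)$. Pull back the resolution by $\nu$ and tensor with $b^*\Theta^k\otimes a^*\Theta^{-k_1}$. This resolves $(L^j\otimes b^*\Theta^k)|S'$. If $|\cdot|^2$ is the hermitian form of $\Theta$, then the line bundles in the first $2g+1$ terms have hermitian forms at least
$$
m^2|b-a|^2+|a|^2+k|b|^2-k_1|a|^2 .
$$
This is positive definite when $k,m^2\ge2k_1$. Those line bundles then have no higher cohomology, whence
\begin{equation}\label{uniform}
H^q(S',L^j\otimes b^*\Theta^k)=0,\qquad q\ge1,\quad k\ge 2k_1 .
\end{equation}

For large $m$ the map $b\colon S'\to A$ is finite. For if $b$ were constant on a curve, then $a^*\Theta^{m^2}\otimes u^*\Theta^{-1}$ would have degree $0$ on its image in $S$, whereas this bundle is ample on $S$. Since $S'$ is a complete intersection of dimension $g$, the map $b$ is also flat. By \eqref{uniform} the vector bundle $b_*(L^j|S')$ has a resolution \eqref{res} with $D=\Theta$ and $k_0=2k_1$.

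Now $f\colon X'\to Z'$ is the base change of $b\colon S'\to A$. So $f$ is finite, and over $Z'$ there is an exact sequence of vector bundles
$$
0\to\cK\to\cP_1\to\cP_0\to f_*L^j\to0,
$$
where $\cP_0,\cP_1$ are sums of bundles $b^*\Theta^{-k}$ with $0<k\le k_2=2k_1+2g+1$. If $m>k_2$, then $R\otimes f_*L^j$ is spanned, and (a) follows because $f^*f_*L^j\to L^j$ is onto.

As $f$ is finite, the groups in (b) and (c) can be computed on $Z'$, with $f_*L^j$ in place of $L^j$. Cohomology vanishes above degree $2$, so it suffices to prove vanishing with $\cP_0$ and $\cP_1$ in place of $f_*L^j$. By \eqref{weight},
$$
\cU_0\otimes R^i\otimes b^*\Theta^{-k}\approx\cU_s,\qquad s=\epsilon_0(im-k)/m^2 .
$$
For large $m$ we have $s>0$ if $i=1$, and $s>-1/2$ if $|i|\le n_0$. Lemma \ref{ball} completes the proof.
\end{proof}

\section{Construction of a Connection}

In this section we shall prove the following.

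\begin{prop}\label{conn}
For large $m$ there is a nonzero $G$--equivariant Banach bundle $E\to X$ with an invariant holomorphic connection, such that

\noindent (a)\ the stabilizer of each $x\in X$ acts trivially on $E_x$;

\noindent (b)\ no nonzero vector of $E$ is annihilated by all equivariant homomorphisms $E\to L^{-1}$.
\end{prop}

Choose $k$ and invariant sections $t_j$ of $L^k\to A\times A$ whose common zeros are the points with nontrivial stabilizer. Replacing them by their seventh powers, we can assume they vanish there to order $\ge7$. Then fix $m$ so that Proposition \ref{vanish} holds with $n_0=10(g+k+|G|)$; all exponents below will be in this range.

The $t_j$ generate an invariant ideal sheaf $I\subset\cO_X$. Its zero set $Q$ lies over $Z_0$, so it is finite. It contains all points with nontrivial stabilizer, so it is not empty. The determinant of the derivative of $\sigma\circ\iota_m$ along $A$ is an invariant section $J$ of $L^g\to X$. Up to a unit, $J$ is the Jacobian of $f$, and it has no zero on $Q$.

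The manifold $Y=X\times_Z\bB$ is an unramified cover of $X'$ and of $X$. The group $\Gamma$ acts on it, with $Y/\Gamma=X/G$. We pull back $\rho$, $I$, and all bundles and metrics to $Y$. The preimage of $Q$ is denoted $\widetilde Q$, and ``near $\widetilde Q$'' will mean on the preimage of a neighborhood of $Q$. For a vector bundle $\cG\to X'$, let
$$
\cB(\cG;U)=H^0(X',\cU\otimes\cG)
$$
be the Banach space of bounded holomorphic sections of $\cG\otimes U$ over $Y$. Using the frame of $R$, we regard elements of $\cB(R\otimes\cG;U)$ as sections of $\cG\otimes U$ of size $O(\rho^{-\delta})$.

\begin{lemma}\label{koszul}
Let $D\to X'$ be a line bundle. Suppose its sections $s_1,\ldots,s_r$ have finitely many common zeros, and let $I'$ be the ideal sheaf they generate.

\noindent (a)\ If $H^q(X',\cU\otimes\cG\otimes D^{-q-1})=0$ for $q=1,2$, then any $\eta\in\cB(\cG;U)$ with $\eta\equiv0\bmod I'$ equals $\sum s_l\eta_l$, where $\eta_l\in\cB(\cG\otimes D^{-1};U)$.

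\noindent (b)\ If $H^q(X',\cU\otimes\cG\otimes D^{-q})=0$ for $q=1,2$, then any section of $\cU\otimes\cG$ defined near the common zeros is congruent mod $I'$ to an element of $\cB(\cG;U)$.
\end{lemma}

\begin{proof}
Form the Koszul complex $\cK_l=\cU\otimes\cG\otimes D^{-l}\otimes\bigwedge^l\bC^r$, with cycles $\mathcal Z_l$ and boundaries $\mathcal D_l$. The sheaves $\mathcal Z_l/\mathcal D_l$ have finite support, so $H^q(\mathcal D_l)\to H^q(\mathcal Z_l)$ is onto for $q\ge1$. From the sequences $0\to\mathcal Z_{l+1}\to\cK_{l+1}\to\mathcal D_l\to0$ we see that $H^1(\mathcal D_l)=H^1(\mathcal Z_l)=0$ provided $H^q(\cK_{l+q})=0$ for all $q\ge1$. For $q\ge3$ this is automatic. Now (a) follows from $H^1(\mathcal Z_1)=0$, and (b) from $H^1(\mathcal D_0)=0$.
\end{proof}

In each application the assumptions will hold by Proposition \ref{vanish}(b) or (c).

We introduce two $\Gamma$--equivariant flat bundles over $Y$. The first is $V=Y\times V_0$, where $V_0=\ell^1(\Gamma)$. For the second, let $U$ be a finite direct sum of copies of $V_0$, and let $F_0$ consist of the functions $c\colon\Gamma\to U$ for which
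$$
\|c\|_y=\sum_{\gamma\in\Gamma}\rho(\gamma^{-1}y)^{-\delta}\|c(\gamma)\|<\infty .
$$
These norms are equivalent for different $y\in Y$, locally uniformly. Put $F=F(U)=Y\times F_0$. The group $\Gamma$ acts on $V_0$ and $F_0$ by left translation of the argument. The resulting actions on $V$ and $F$ preserve the norms and the trivial connections $d$.

We identify $U$ with the subspace of $F_0$ of functions supported at $1\in\Gamma$. Let $\psi$ be an equivariant homomorphism from $F$ to an equivariant Banach bundle with an invariant norm. Its {\it column} is $\Psi(y)=\psi(y)|U$. As $Y/\Gamma$ is compact, $\|\Psi\|=O(\rho^{-\delta})$. Conversely, any holomorphic $\Psi$ of this size is the column of a unique equivariant homomorphism, namely
\begin{equation}\label{column}
\psi(y)c=\sum_{\gamma\in\Gamma}\gamma\,\Psi(\gamma^{-1}y)\,c(\gamma).
\end{equation}

Let $\cS(V)$ and $\cS(F)$ be the Banach spaces of holomorphic sections of $V\otimes\Omega$ and of $F\otimes\Omega$ that are $O(\rho^{-\delta})$; no invariance is required. Thus $\cS(V)=\cB(R\otimes\Omega;V_0)$. Since $\log\rho(\gamma^{-1}y)-\log\rho(y)$ is pluriharmonic on $\bB$, there are holomorphic functions $h_\gamma$ with $\rho(\gamma^{-1}y)^{-\delta}=|h_\gamma(y)|\,\rho(y)^{-\delta}$. Multiplying the $\gamma$'th component by $h_\gamma$ gives
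\begin{equation}\label{SF}
\cS(F)\approx\cB\bigl(\Omega;\ell^1(\Gamma;U)\bigr).
\end{equation}

\begin{lemma}\label{interp}
Let $I'\subset\cO_X$ be an invariant ideal sheaf with finite zero set $Q'$, generated by sections of $L^{k'}$, where $0<k'\le2k+|G|$.

\noindent (a)\ An equivariant homomorphism from $F$ to $V\otimes L^{-2g}$ or to $L^{-1}$, defined near $\widetilde Q'$, is congruent mod $I'$ to one defined on all of $Y$.

\noindent (b)\ A section of $F\otimes\Omega$ that is defined and $O(\rho^{-\delta})$ near $\widetilde Q'$ is congruent mod $I'$ to an element of $\cS(F)$.
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{koszul}(b) to the column. Since $I'$ is invariant, \eqref{column} shows that homomorphisms with congruent columns are congruent. For (b), apply Lemma \ref{koszul}(b) and \eqref{SF}.
\end{proof}

Because $f$ is ramified, $\Omega$ is only a subsheaf of $\Omega^1_Y$. For a Banach space $U'$, call $\Psi\in\cB(R;U')$ {\it tame} if $d\Psi\in\cB(R\otimes\Omega;U')$. Elements pulled back from $\bB$ are tame, by Cauchy's estimates. So are those of the form $J^2\tau$, $\tau\in\cB(R\otimes L^{-2g};U')$. Indeed, in local frames $d(J^2\tau)=J(2\tau\,dJ+J\,d\tau)$, and $J\,\Omega^1_{X'}\subset\Omega$ by Cramer's rule.

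\begin{lemma}\label{divide}
There are tame $v_1,\ldots,v_r\in\cB(R;\bC)$, vanishing on $\widetilde Q$, with the following property. If $\eta\in\cS(V)$ and $\eta\equiv0\bmod I^2$, then $\eta=\sum v_l\eta_l$, where $\eta_l\in\cB(\Omega;V_0)$ and $\eta_l\equiv0\bmod I$.
\end{lemma}

\begin{proof}
Choose finitely many sections $w_i$ that span $R$ over $Z'$, and $e_\mu$ that span $R\otimes L^{-2g-k}$ over $X'$. By Lemma \ref{koszul}(b) there are $\tau_i\in\cB(R\otimes L^{-2g};\bC)$ with $\tau_i\equiv w_i/J^2\bmod I$. For the $v_l$ we take the tame functions
$$
w_i-J^2\tau_i\qquad\text{and}\qquad J^2t_je_\mu .
$$
Given $\eta$, use Lemma \ref{koszul}(a) to divide first by the products $t_jt_{j'}$, then by the $w_i$:
$$
\eta=\sum_{i,j,j'}w_it_jt_{j'}\eta_{ijj'},\qquad\eta_{ijj'}\in\cB(L^{-2k}\otimes\Omega;V_0).
$$
A third division gives $\sum_i\tau_i\eta_{ijj'}=\sum_\mu e_\mu\zeta_{\mu jj'}$, with $\zeta_{\mu jj'}\in\cB(L^{-k}\otimes\Omega;V_0)$. Hence
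$$
\eta=\sum_i(w_i-J^2\tau_i)\sum_{j,j'}t_jt_{j'}\eta_{ijj'}+\sum_{j,\mu}J^2t_je_\mu\sum_{j'}t_{j'}\zeta_{\mu jj'},
$$
as required.
\end{proof}

The main step is the next lemma. Put $F'=F(V_0)$, $F''=F(V_0^{\oplus r})$, and from now on $F=F'\oplus F''=F(U)$, with $U=V_0^{\oplus(r+1)}$.

\begin{lemma}\label{psi}
There is an equivariant homomorphism $\psi\colon F\to V$ with tame column such that

\noindent (a)\ for $p\in\widetilde Q$ the map $\psi(p)$ is onto, and its kernel is nonzero and pointwise fixed by the stabilizer of $p$;

\noindent (b)\ $\psi$ maps $\cS(F)$ onto $\cS(V)$.
\end{lemma}

\begin{proof}
{\it Local data}. Choose one point $p$ from each of the finitely many orbits in $\widetilde Q$. What we define at $p$ will be transported to the rest of the orbit by $\Gamma$. The stabilizer $K$ of $p$ has order $1$ or $5$. There are coordinates $x_1,x_2$ centered at $p$ on each of which $K$ acts by a faithful character. Each of $V_0$, $F'_0$, $F''_0$ is the $\ell^1$ space of a countably infinite free $K$--set. Hence each character of $K$ occurs in each of them, with isotypic component isomorphic to $\ell^1$.

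Let $V^\flat\subset V$ be the subsheaf that at $p$ is generated over $\cO_p$ by the $K$--invariant germs, and agrees with $V$ off $\widetilde Q$. Define $F^\flat$ similarly. Equivariant homomorphisms map $F^\flat$ into $V^\flat$. For $a\in\{0,\ldots,4\}^2$, the vectors $v\in V_0$ for which the section $x^av$ is invariant form an isotypic component $V^a$. Taylor expansion shows that $V^\flat_p$ consists of the germs
\begin{equation}\label{flat}
\sum_ax^a\eta_a,\qquad\eta_a\text{ holomorphic with values in }V^a,
\end{equation}
and that on a small polydisc the $\eta_a$ can be bounded in terms of their sum. Each isotypic component is of the form $V^{(a_1,0)}$, and also of the form $V^{(0,a_2)}$. So $V^\flat_p$ contains all multiples of $x_1^4$ and of $x_2^4$, hence all germs $\equiv0\bmod I$. The same holds for $F$. In particular, the sections of $F^\flat\otimes\Omega$ and $V^\flat\otimes\Omega$ form closed subspaces $\cS^\flat(F)\subset\cS(F)$ and $\cS^\flat(V)\subset\cS(V)$.

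Let $\pi_K\colon F'_0\to(F'_0)^K$ be the averaging projection. Choose an isomorphism $(\lambda_a)_a\colon(F'_0)^K\to\bigoplus_aV^a$, and define a $K$--equivariant germ of homomorphism $F'\to V$ by
$$
\lambda(x)=\sum_ax^a\lambda_a\pi_K .
$$
Also choose a $K$--equivariant operator $\theta_p\colon F_0\to V_0$ that vanishes on $F_0^K$ and maps each of the other isotypic components of $F_0$ isomorphically onto that of $V_0$. This is where infinite rank is indispensable.

{\it Definition of $\psi$}. Apply Lemma \ref{interp}(a) to $\lambda/J^2$ and to $\theta_p/J^2$, then multiply by $J^2$. We obtain equivariant homomorphisms $\psi'\colon F'\to V$ and $\theta\colon F\to V$ with tame columns, such that
$$
\psi'\equiv\lambda\bmod I^2,\qquad\theta(p)=\theta_p .
$$
Let $\psi''\colon F''\to V$ have column $(c_1,\ldots,c_r)\mapsto\sum v_lc_l$. By \eqref{column}, $\psi''$ vanishes on $\widetilde Q$. With a small $\varepsilon>0$ set
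$$
\psi_0=(\psi',\psi''),\qquad\psi=\psi_0+\varepsilon\theta .
$$
The operator $\psi_0(p)$ maps $F_0^K$ onto $V_0^K$ and annihilates the other isotypic components. So $\psi(p)$ is onto, and its kernel lies between $(F''_0)^K$ and $F_0^K$. This is (a).

{\it Proof of (b)}. We first claim that $\psi_0$ maps $\cS^\flat(F)$ onto $\cS^\flat(V)$. Let $\eta\in\cS^\flat(V)$. By \eqref{flat} we can write $\eta=\lambda\xi$ near each point of $\widetilde Q$, where the values of $\xi$ are invariant under the stabilizer of that point. The local data are the same along an orbit, and $\rho$ varies by a bounded factor on each neighborhood; so $\xi=O(\rho^{-\delta})$ near $\widetilde Q$. Lemma \ref{interp}(b) gives $\xi'\in\cS(F')$ with $\xi'\equiv\xi\bmod I^2$. Then $\xi'\in\cS^\flat(F)$, and $\eta-\psi'\xi'\equiv0\bmod I^2$. By Lemma \ref{divide},
$$
\eta-\psi'\xi'=\sum v_l\eta_l=\psi''\xi'',
$$
where $\xi''=(\eta_1,\ldots,\eta_r)$ takes values in $V_0^{\oplus r}\subset F_0''$. The $\eta_l$ are bounded and $\equiv0\bmod I$, so $\xi''\in\cS^\flat(F)$. The claim follows.

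Now $\theta$ is a bounded operator $\cS^\flat(F)\to\cS^\flat(V)$, and surjective operators between Banach spaces form an open set. Hence $\psi$ maps $\cS^\flat(F)$ onto $\cS^\flat(V)$ if $\varepsilon$ is small.

Finally let $\eta\in\cS(V)$ be arbitrary. Any surjection onto $\ell^1$ has a bounded right inverse, so by (a) $\psi$ has a holomorphic right inverse near each $p$. Using its translates and Lemma \ref{interp}(b), we find $\xi\in\cS(F)$ with $\eta-\psi\xi\equiv0\bmod I$. This difference is in $\cS^\flat(V)$, hence in the range of $\psi$; and so is $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conn}]
Let $\Psi$ be the column of $\psi$. Since $\Psi$ is tame, $d\Psi$ is a bounded operator $U\to\cS(V)$. By Lemma \ref{psi}(b) and the open mapping theorem, the images of the standard basis vectors of $U\approx\ell^1$ have a bounded family of preimages in $\cS(F)$. So $d\Psi$ lifts to a bounded operator $U\to\cS(F)$. The lift is the column of an equivariant homomorphism $\Phi\colon F\to F\otimes\Omega$. The equivariant homomorphisms $\psi\Phi$ and $d\psi$ from $F$ to $V\otimes\Omega^1_Y$ have the same column, whence
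$$
\psi\Phi=d\psi .
$$
Thus $\nabla=d+\Phi$ is an invariant holomorphic connection on $F$, and $\psi\nabla\xi=d(\psi\xi)$ for all local sections $\xi$. In other words, $\psi$ commutes with parallel transport.

Every point of $Y$ can be joined to $\widetilde Q$, so $\psi$ is onto everywhere, and has a bounded right inverse in each fiber. Its kernel is a nonzero Banach bundle preserved by $\nabla$ and by $\Gamma$. The kernel descends to the bundle $E\to X$ we seek, and (a) follows from Lemma \ref{psi}(a).

For (b), let $y\in Y$ lie over $x\in X$, and let $0\ne c\in\ker\psi(y)$. The sections of $L^{|G|}$ that vanish on the orbit of $\iota_m(x)$ generate an invariant ideal sheaf $I'\subset\cO_X$, whose zero set $Q'$ is finite and contains $x$. The stabilizer of $y$ fixes $c$ and acts trivially on $L_y$. So there is an equivariant germ of homomorphism $F\to L^{-1}$ at $y$ that does not annihilate $c$. Transport it along the orbit of $y$, extend by zero near the rest of $\widetilde Q'$, and apply Lemma \ref{interp}(a).
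\end{proof}

\section{The Proof of Theorem \ref{main}}

We first show how to pass from Banach bundles to Hilbert bundles.

\begin{lemma}\label{hilbert}
Let $E\ne0$ be a Banach bundle with a holomorphic connection over a compact connected complex manifold. Then there are a Hilbert bundle $E'\neq0$ with a holomorphic connection and a homomorphism $E'\to E$ that is injective on each fiber.
\end{lemma}

\begin{proof}
In a finite atlas, $E$ and its connection are given by finitely many holomorphic functions with values in $\operatorname{End}U$, where $U$ is the fiber. Shrink the atlas slightly, and cover the domain of each function by finitely many polydiscs. We can arrange that these are unit polydiscs in suitable coordinates, and that the function is holomorphic and bounded on the concentric polydiscs of radius $4$. All Taylor coefficients $T_a$ then satisfy $\|T_a\|\le C4^{-|a|}$. List the operators $c\,2^{|a|}T_a$, for all functions, polydiscs, and multi-indices $a$, as $B_1,B_2,\ldots$. Here $c>0$ is chosen so small that $\sum\|B_i\|^2<1$.

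Fix $0\ne v\in U$. For a finite, possibly empty word $\omega=(i_1,\ldots,i_l)$ put $v_\omega=B_{i_1}\cdots B_{i_l}v$. Then $\sum_\omega\|v_\omega\|^2<\infty$, so $(c_\omega)\mapsto\sum c_\omega v_\omega$ is a bounded operator from the $\ell^2$ space of words to $U$. Its range $U'\ne0$, with the quotient norm, is a separable Hilbert space continuously embedded in $U$. Each $B_i$ acts on $U'$ with norm $\le1$, because prefixing $i$ to words is an isometry of $\ell^2$. Hence $T_a$ acts on $U'$ with norm $\le c^{-1}2^{-|a|}$.

It follows that on the unit polydiscs the Taylor series converge in $\operatorname{End}U'$. So the transition functions and the connection forms restrict to holomorphic functions and forms with values in $\operatorname{End}U'$. They satisfy the same identities as before, and define $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E\to X$ be as in Proposition \ref{conn}, and let $x\in X$ have nontrivial stabilizer $K$. Since $K$ acts trivially on $E_x$, averaging a local trivialization gives an invariant one. Hence $E$ descends to a Banach bundle on $X/G$. Likewise $L$ descends to an ample line bundle, and the equivariant homomorphisms $E\to L^{-1}$ descend.

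In the invariant trivialization, and in coordinates $x_1,x_2$ that diagonalize $K$, the connection form is
$$
\Phi_1\frac{dx_1}{x_1}+\Phi_2\frac{dx_2}{x_2},
$$
where $\Phi_i$ is an invariant holomorphic function divisible by $x_i$. On the minimal resolution of $X/G$ the form $dx_i/x_i=\frac15\,d\log x_i^5$ has at most simple poles along the exceptional curves, and $\Phi_i$ vanishes on these curves. So the connection extends holomorphically to the resolution.

The exceptional fibers are chains of spheres, so the resolution has the same fundamental group as $X/G$. By Lemma \ref{pi} its universal cover $M_0$ is a projective surface. The fibers of $M_0\to X/G$ have dimension $\le1$. Pull $E$ back to $M_0$ and apply Lemma \ref{hilbert}. By Proposition \ref{conn}(b), at each point of $M_0$ some homomorphism $E'\to L^{-1}$ is nonzero. Hence a finite direct sum $E_0$ of copies of $E'$ maps onto $L^{-1}$.

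Let $n=\dim N$, and let $M\subset N\times M_0^n$ be the intersection of $2n$ general hypersurfaces of high degree. It is a connected manifold of dimension $n\ge2$, and by the Lefschetz theorem $\pi_1(M)=\pi_1(N)$. The fibers of $N\times M_0^n$ over $N$ and over $(X/G)^n$ have dimension $\le2n$. By Lemma \ref{cut}, $M$ is finite over both. In particular $M\to N$ is onto, and
$$
D=\bigotimes_{i=1}^n\mathrm{pr}_i^*L
$$
is ample on $M$, where $\mathrm{pr}_i\colon M\to M_0$ are the projections.

Hilbert bundles with holomorphic connections are closed under pullbacks, finite direct sums, Hilbert tensor products, and duals. The bundle $E_1=\bigotimes\mathrm{pr}_i^*E_0$ is one of them, and it maps onto $D^{-1}$. If $\cG\to M$ has finite rank, then $\cG^*$ is a quotient of a finite sum of copies of some $D^{-l}$, hence of a finite sum of copies of $E_1^{\otimes l}$. Dualizing embeds $\cG$ as required.
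\end{proof}

\section{Holonomy and Holomorphic Discs}

We shall use Wermer's theorem [W] in the following form. Let $\gamma\subset\bC^n$ be a real analytic embedded circle over which all holomorphic polynomial $1$--forms have integral zero. Then there are a compact bordered Riemann surface $\Sigma$ and a map $h\colon\Sigma\to\bC^n$, holomorphic up to the boundary, that takes $\partial\Sigma$ diffeomorphically to $\gamma$, is injective outside a finite set, and has the polynomial hull of $\gamma$ as its image.

\begin{proof}[Proof of Theorem \ref{discs}]
A holomorphic connection becomes flat when pulled back to a disc. This proves the ``only if'' part.

Suppose all holonomies along $x$ are trivial, and parametrize $x$ by $t\in[0,1]$. Embed $M\subset\bP^l$. By Theorem \ref{main} and duality there are a Hilbert bundle $E$ with a holomorphic connection $\nabla$ and a surjection
$$
\phi=(\phi_0,\ldots,\phi_l)\colon E\to\cO_M(-1)\subset M\times\bC^{l+1}.
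$$
There is a parallel section $v$ of $E$ along $x$ such that $\phi(v(t))$ is never zero. Indeed, by compactness some finite dimensional space of parallel sections maps onto $\cO_M(-1)_{x(t)}$ for every $t$. The kernels are complex hyperplanes depending on one real parameter, so they do not cover that space. As the holonomy is trivial, $\gamma(t)=\phi(v(t))$ is a real analytic embedded loop in $\bC^{l+1}\setminus\{0\}$ that lifts $x$.

With a monomial form $\beta=z_{i_1}\cdots z_{i_{k-1}}dz_{i_k}$ of degree $k$ associate the homomorphism
$$
\hat\beta=\phi_{i_1}\otimes\cdots\otimes\phi_{i_{k-1}}\otimes\nabla\phi_{i_k}\colon E^{\otimes k}\to\Omega^1_M .
$$
Along $x$ we have $\hat\beta(v^{\otimes k})=\gamma^*\beta$. Given two such forms $\beta_1,\beta_2$, of degrees $k_1,k_2$, define a holomorphic connection on $E^{\otimes(k_1+k_2)}\oplus E^{\otimes k_2}\oplus\cO_M$ by
$$
(c_0,c_1,c_2)\mapsto\bigl(\nabla c_0,\ \nabla c_1-(\hat\beta_1\otimes\mathrm{id})c_0,\ dc_2-\hat\beta_2c_1\bigr).
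$$
Along $x$ it has the parallel section $(v^{\otimes(k_1+k_2)},\,I_1v^{\otimes k_2},\,I_2)$, where
$$
I_1(t)=\int_0^t\gamma^*\beta_1,\qquad I_2(t)=\int_0^tI_1\,\gamma^*\beta_2 .
$$
Triviality of the holonomy gives
\begin{equation}\label{moments}
I_1(1)=I_2(1)=0 .
\end{equation}
By linearity this holds for all polynomial forms $\beta_1,\beta_2$.

The first equation allows us to apply Wermer's theorem, which produces $h\colon\Sigma\to\bC^{l+1}$. We claim $\Sigma$ has genus $0$. The hull $h(\Sigma)$ arises from $\Sigma$ by identifying finitely many points, so $H^1(h(\Sigma),\bC)\to H^1(\Sigma,\bC)$ is onto. Any class on $h(\Sigma)$ extends to an open polynomial polyhedron containing $h(\Sigma)$. There it is represented by a closed holomorphic $1$--form, which can be approximated by polynomial forms. Hence the classes of $h^*\beta$, with $\beta$ polynomial, fill the finite dimensional space $H^1(\Sigma,\bC)$.

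Since $h^*\beta_1\wedge h^*\beta_2=0$, Riemann's bilinear relation shows that $I_2(1)$ is, up to sign, the intersection product of the classes of $h^*\beta_1$ and $h^*\beta_2$. By \eqref{moments} the intersection form of $\Sigma$ vanishes, which proves the claim. As $\partial\Sigma$ is connected, $\Sigma$ is a disc.

Finally, $h$ induces a holomorphic map from the disc to $\bP^l$, which extends across the finitely many zeros of $h$. On the boundary it parametrizes $x$. Every homogeneous polynomial that vanishes on $M$ vanishes on $h(\partial\Sigma)$, hence on $h(\Sigma)$. So the disc lies in $M$.
\end{proof}

\end{document}
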